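\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\q}{{\bf q}}
\newcommand{\p}{{\bf p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Elastic constants from the strain-gradient fluctuations of a single block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strain fluctuations of a block of crystal depend on what lies outside it.
Block methods for elastic constants therefore need a model of the surroundings
and a finite size extrapolation. We remove both by averaging the strain
\emph{gradient}. All elastic constants, for any symmetry, then follow from
inverting one covariance matrix, computed from the particle positions in a
smoothly weighted block of size $\ell$. Within linear elasticity the formula is
exact for any boundary conditions. For a harmonic lattice block in arbitrary
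surroundings that keep its strain susceptibility bounded, the error is
$O(\ell^{-2})$ and can be reduced to any inverse power of $\ell$. For an
anharmonic or hard-core crystal whose displacement correlations take the elastic
form with relative correction $O(q^\alpha)$, the error is $O(\ell^{-\alpha})$,
uniformly in the size of the periodic box. Given also a fourth-moment bound, $M$
snapshots of a $d$-dimensional field of view of side $L$ yield an error of order
$\max\{L^{-\alpha},(ML^d)^{-\alpha/(2\alpha+d)}\}$. We prove that no method does
better under these assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Continuum theories of solids take the elastic constants as input, whereas a
simulation or a video microscope delivers particle positions in a finite region.
Coarse graining connects the two descriptions. In a solid it meets a particular
difficulty: elastic correlations are long ranged, so a region feels the
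boundaries of the sample however large it is. Can the elastic constants of the
infinite crystal be read from one region without knowing what surrounds it? How
accurately can this be done? We answer these questions for defect-free crystals
in equilibrium.

Fluctuation methods are of two kinds. Those based on the stress \cite{SHH} need
the interactions, and special treatment for hard particles \cite{FK}. Those
based on geometry use the shape of a flexible box \cite{PR}, the Fourier modes
of the displacement \cite{Keim,MRD}, or the strain of sub-blocks. The block
method is due to Sengupta, Nielaba, Rao and Binder \cite{SNRB}, who fitted the
variance of the block strain to a scaling function of $\ell/L$ and so obtained
the two moduli of triangular solids. Their scaling function treats the strain
components as independent fields. Zahn {\it et al.}\ \cite{Zahn} included the
deformation of an infinite isotropic medium around a circular block. They found
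that its dilatation measures $B+\mu$ and its rotation $\mu$, where $B$ and $\mu$
are the bulk and shear moduli. Franzrahe {\it et al.}\ \cite{Franz} imposed
compatibility on the strain correlations in two dimensions and showed how the
analysis must be adapted to the ensemble, the boundary conditions and the
embedding medium.

These geometric methods share two limitations. First, each assumes a particular
environment. Fourier modes, for instance, are natural in a periodic box, but
truncation to a field of view biases them, and tapering only reduces the bias
\cite{SM,Chen}. Second, we know of no error bound for the block methods, and of
no bound on what a finite field of view can reveal. The method given here has no
term describing the environment, no fitted scaling function and no restriction
on symmetry. It comes with error bounds and with a matching lower bound for all
methods. It has three steps:
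\begin{enumerate}
\item average the strain gradient over a block with a smooth weight;
\item accumulate the covariance matrix of these averages, which is $6\times6$ in
two dimensions and $18\times18$ in three;
\item solve the linear equations (\ref{main}).
\end{enumerate}

The underlying identity is equipartition. Using it to infer interactions from
configurations alone is the idea of score matching \cite{Hyv} and of the
generalized Yvon-Born-Green method \cite{MN}. Testing a field against a
localized kernel and its second derivatives is used to estimate the coefficients
of stochastic heat equations from time-resolved data \cite{AR}. Our contribution
is the static formula for the full elastic tensor, its error analysis for
lattice solids, and the proof of optimality.

Section II derives the finite size scaling of the ordinary block strain and
shows why that variable cannot be freed from the environment. Section III gives
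the new formula, its error bounds and its form for the triangular solid. We
close with comments on its use and on the assumptions.

\section{Finite size scaling of strain fluctuations in subsystems}

Consider a Bravais lattice $\{\R\}$ in $d\ge2$ dimensions with displacements
${\bf u}(\R)$. We set $k_BT$ and the volume per particle to one, so that moduli
are in units of $\rho k_BT$. Repeated Cartesian indices are summed. With
primitive vectors ${\bf e}_a$ and dual vectors ${\bf b}^a$, define
\[
\Delta_af(\R)=f(\R+{\bf e}_a)-f(\R),\qquad
\nabla_jf(\R)=\tfrac12\sum_ab^a_j\,[f(\R+{\bf e}_a)-f(\R-{\bf e}_a)].
\]
Write $(f,f')=\sum_\R f\cdot f'$, $\|f\|^2=(f,f)$ and
$\tilde f(\q)=\sum_\R f(\R)e^{-i\q\cdot\R}$. The operator $\nabla_j$ multiplies
$\tilde f$ by $is_j$, where
${\bf s}(\q)=\sum_a{\bf b}^a\sin(\q\cdot{\bf e}_a)=\q+O(q^3)$. The symbol
$\int_\q$ means $N^{-1}\sum_{\q\ne0}$ in a periodic box of $N$ particles and
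$\int d^dq/(2\pi)^d$ in the infinite crystal, both over the Brillouin zone.
There $\sum_a|e^{i\q\cdot{\bf e}_a}-1|^2$ lies between two positive multiples of
$q^2$.

The elastic constants enter through the acoustic tensor
\begin{equation}\label{K}
K_{ik}(\q)=A_{ik,jl}\,q_jq_l,\qquad \kappa_-q^2\le K(\q)\le\kappa_+q^2,
\end{equation}
where $A$ is symmetric in $ik$ and in $jl$, and $\kappa_->0$. Under hydrostatic
pressure $K_{ik}=C_{ijkl}q_jq_l$, with $C$ the isothermal stress-strain
coefficients \cite{Wal}. Their Voigt symmetry gives \cite{BH}
\begin{equation}\label{CA}
C_{ijkl}=A_{ik,jl}+A_{jk,il}-A_{ij,kl},
\end{equation}
so it suffices to find $A$.

A translation invariant state with zero mean strain has a correlation matrix
$G(\q)\ge0$, defined by
$\langle(f,u)(f',u)\rangle=\int_\q\tilde f^\dagger G\tilde f'$ for vector fields
$f,f'$ of finite support and zero sum. We call the state \emph{elastic} if, for
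some length $\xi$ and some $0<\alpha\le2$,
\begin{equation}\label{el}
|K(\q)G(\q)-1|\le(\xi q)^\alpha\quad\text{for all allowed }\q\ne0 .
\end{equation}
This is equipartition for long waves, with a rate. It does not require Gaussian
statistics or a smooth potential. It implies $|G|\le c/q^2$. Here and below
$c,c'$ are positive constants that may change from line to line. They may depend
on the lattice, the material parameters and the block profile, but not on the
block size, the box or the number of snapshots.

By a \emph{harmonic} crystal we mean one with energy $\frac12(u,\Phi u)$, where
the force constants $\Phi_{ik}(\R)=\Phi_{ki}(\R)=\Phi_{ik}(-\R)$ have finite
range and zero sum, and $\tilde\Phi\ge cq^2$. Then $\tilde\Phi=K+O(q^4)$ and
$G=\tilde\Phi^{-1}$, so Eq.~(\ref{el}) holds with $\alpha=2$.

We use weights $w(\R)\propto w_0(\R/\ell)$ with $\|w\|=1$. The profile $w_0\ge0$
is smooth, compactly supported and not identically zero. The \emph{block} is the
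support of $w$ together with a fixed margin, wide enough to contain all the
finite differences used below. It must not meet its periodic images. Differences
of $w$ of order $n$ have norm at most $c\ell^{-n}$. Parseval's identity and
H\"older's inequality then give, for each fixed $\tau\ge0$,
\begin{equation}\label{mom}
\int_\q|\tilde w|^2q^\tau\le c\,\ell^{-\tau}.
\end{equation}

The block average $D_{ij}=(w,\nabla_ju_i)$ contains the strain and the rotation.
Its covariance is $S_{ijkl}=\int_\q|\tilde w|^2s_js_lG_{ik}$. In an elastic
state $|s_js_lG-q_jq_lK^{-1}|\le cq^\alpha$, and therefore
\begin{equation}\label{scal}
S={\cal S}[A]+O(\ell^{-\alpha}),\qquad
{\cal S}_{ijkl}[A]=\int_\q|\tilde w|^2\,q_jq_l\,[K(\q)^{-1}]_{ik}.
\end{equation}
For a sharp cubic block $\|\Delta_aw\|^2\le c/\ell$, and the same argument gives
an error $O(\ell^{-\alpha/2})$. The scaling function ${\cal S}$ is the block
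average of the strain Green function of Eshelby's inclusion problem \cite{Esh}.

For the triangular solid $K=\mu q^2+B\,\q\q^T$. Let $S_{++}$, $S_{--}$ and
$S_{33}$ be the variances of $D_{xx}+D_{yy}$, $D_{xx}-D_{yy}$ and
$D_{xy}+D_{yx}$, the three strains used in Ref.~\cite{SNRB}. Put
$x^2=\tilde w(0)^2/N$, which is the area fraction of a sharp block, and
$g=\int_\q|\tilde w|^2\sin^22\theta$, with $\theta$ the polar angle of $\q$.
Since $\int_\q|\tilde w|^2=1-x^2$, the leading term of Eq.~(\ref{scal}) is
\begin{equation}\label{tri}
S_{++}=\frac{1-x^2}{B+\mu},\quad
S_{--}=\frac{1-x^2-g}{B+\mu}+\frac g\mu,\quad
S_{33}=\frac{g}{B+\mu}+\frac{1-x^2-g}{\mu}.
\end{equation}
Thus every variance mixes the two moduli, unlike in the independent-strain
theory. For any block shape, $\mu=(1-x^2)/(S_{--}+S_{33}-S_{++})$.

For general symmetry ${\cal S}$ can still be inverted, by the monotonicity
argument of maximum entropy spectral estimation \cite{LM}. From
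$K'^{-1}-K^{-1}=K'^{-1}(K-K')K^{-1}$ we obtain, in the Frobenius norm,
\[
(A-A')_{ik,jl}\,({\cal S}[A']-{\cal S}[A])_{ijkl}
=\int_\q|\tilde w|^2\,\bigl|K^{-1/2}(K-K')K'^{-1/2}\bigr|^2 .
\]
Hence ${\cal S}[A]={\cal S}[A']$ forces $A=A'$, provided no nonzero quadratic
form vanishes at every allowed $\q$ with $\tilde w(\q)\ne0$.

This inversion needs the box, and without such knowledge it is impossible. Take
two harmonic crystals on the same lattice with different $A$. Clamp the
particles outside the block at ${\bf u}=\Theta\R$, where $\Theta$ is a centered
Gaussian matrix drawn afresh for each snapshot. An affine displacement exerts no
force, so $D=\tilde w(0)\Theta+D^0$. Here $D^0$ is independent of $\Theta$ and
Gaussian, with the covariance $S^0$ of a block clamped at ${\bf u}=0$. Choose
$S^*$ larger than the $S^0$ of both crystals, and in each give
$\tilde w(0)\Theta$ the covariance $S^*-S^0$. The two distributions of $D$ are
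then identical. \emph{In unknown surroundings, the strain and rotation of a
block do not determine its elastic constants.}

\section{Strain-gradient fluctuations and elastic constants}

\subsection{Theory}

The surroundings can impose any uniform strain on a block. They cannot impose an
arbitrary strain gradient, because a static deformation must satisfy force
balance. This suggests the variables
\begin{equation}\label{E}
E_{k,jl}=(w,\nabla_j\nabla_lu_k)=(\nabla_j\nabla_lw,u_k).
\end{equation}
They are block averages of the gradient of the linear strain $\epsilon$, since
$\nabla_j\nabla_lu_k=\nabla_j\epsilon_{kl}+\nabla_l\epsilon_{kj}
-\nabla_k\epsilon_{jl}$. Define
\[
\Gamma_{kjl,pmn}=\Cov(E_{k,jl},E_{p,mn}),\qquad J_{mn}=(\nabla_mw,\nabla_nw).
\]
We regard $\Gamma$ as a symmetric matrix acting on arrays $t_{k,jl}=t_{k,lj}$.
The matrix $J$ depends only on the chosen weight.

Let $F_i=-\sum_\R w(\R)\,\partial H/\partial u_i(\R)$ be the weighted force on
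the block. Moving every particle by $\lambda w(\R)$ along the axis $i$ changes
$E_{p,mn}$ by $-\lambda\delta_{ip}J_{mn}$ and moves nothing outside the block.
For a smooth confining energy $H$, integration by parts in $\lambda$ gives
\begin{equation}\label{equi}
\langle F_i\rangle=0,\qquad\langle F_iE_{p,mn}\rangle=\delta_{ip}J_{mn}.
\end{equation}
These relations hold for each fixed configuration of the outside, and hence for
any distribution of it. In linear continuum elasticity the force density is
$A_{ik,jl}\partial_j\partial_lu_k$, so that $F_i=A_{ik,jl}E_{k,jl}$. We
therefore define the block estimate $\hat A$, symmetric in $jl$, by
\begin{equation}\label{main}
\boxed{\ \hat A_{ik,jl}\,\Gamma_{kjl,pmn}=\delta_{ip}\,J_{mn}\ }
\end{equation}
Equations (\ref{main}) and (\ref{CA}) give all the elastic constants from
positions alone. In linear continuum elasticity $\hat A=A$ exactly, whatever the
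size of the sample or its boundary conditions. The matrix $\Gamma$ does depend
on these, but the dependence cancels in Eq.~(\ref{main}).

To bound the error on a lattice we need $\Gamma$ to be well conditioned. For an
array $t$ put $\varphi_k=t_{k,jl}\nabla_j\nabla_lw$, so that
$t\cdot\Gamma t=\Var(\varphi,u)$. As $\ell\to\infty$, the Riemann sums
$\ell^4\|\varphi\|^2$ converge to
\[
\sum_k\int(t_{k,jl}\partial_j\partial_lw_0)^2\Big/\int w_0^2 .
\]
This quadratic form in $t$ is positive definite. Indeed, the Fourier transform
of $w_0$ is nonzero on an open set, and a nonzero polynomial cannot vanish on an
open set. Thus for $\ell$ above some $\ell_0$,
\begin{equation}\label{phi}
\|\varphi\|^2\ge c\,|t|^2\ell^{-4},\qquad
\sum_a\|\Delta_a\varphi\|^2\le c'|t|^2\ell^{-6}.
\end{equation}

\subsection{Harmonic blocks in arbitrary surroundings}

Suppose that, given all the particles outside, the displacements in the block
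have the Boltzmann weight of a harmonic crystal. The distribution of the outside
particles is arbitrary. It may involve walls, defects, other materials or a
barostat, and need not be Gaussian. Let $\chi$ be the largest susceptibility of
the block to nonuniform strain, that is, the smallest number with
\begin{equation}\label{chi}
\Var\sum_a(\psi_a,\Delta_au)\le\chi\sum_a\|\psi_a\|^2
\end{equation}
for all zero-sum vector fields $\psi_a$ on the bonds of the block. We assume
only that $\chi$ is finite.

Put $U=(\varphi,\Phi u)$. Integration by parts along $\varphi$ gives
$\langle U\rangle=0$, $\langle U(\varphi,u)\rangle=\|\varphi\|^2$ and
$\langle U^2\rangle=(\varphi,\Phi\varphi)\le c\sum_a\|\Delta_a\varphi\|^2$. The
Schwarz inequality, as used by Mermin \cite{Mer}, and Eq.~(\ref{phi}) yield
\begin{equation}\label{low}
t\cdot\Gamma t\ge\frac{\|\varphi\|^4}{(\varphi,\Phi\varphi)}
\ge c\,|t|^2\ell^{-2}.
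\end{equation}

Next consider the residual force $r_i=F_i-A_{ik,jl}E_{k,jl}$. It equals
$(w,(Tu)_i)$, where the convolution $T$ has the symbol
$K({\bf s}(\q))-\tilde\Phi(\q)=O(q^4)$. Up to a monomial factor, this symbol is
a polynomial in $z_a=e^{i\q\cdot{\bf e}_a}$. Its expansion in powers of $z_a-1$
has no terms of degree below four. Hence $T$ is a finite combination of
translated fourth differences. Summing by parts three times gives
$r_i=\sum_a(\psi_a,\Delta_au)$, with each $\psi_a$ made of third differences of
$w$. Equation (\ref{chi}) then gives
\begin{equation}\label{res}
\Var r_i\le c\,\chi\,\ell^{-6}.
\end{equation}

Fix $i$ and let $t_{k,jl}=(\hat A-A)_{ik,jl}$. Equations (\ref{equi}) and
(\ref{main}) say that $\Gamma t=\Cov(r_i,E)$. Therefore
$t\cdot\Gamma t=\Cov(r_i,t\cdot E)\le(\Var r_i)^{1/2}(t\cdot\Gamma t)^{1/2}$,
that is, $t\cdot\Gamma t\le\Var r_i$. Combining this with Eqs.~(\ref{low}) and
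(\ref{res}), we find that \emph{in any surroundings, for $\ell\ge\ell_0$,}
\begin{equation}\label{harm}
|\hat A-A|\le c\,\chi^{1/2}\ell^{-2},
\end{equation}
\emph{where $c$ and $\ell_0$ do not depend on the surroundings.}

If the whole crystal is harmonic, and periodic, infinite or rigidly clamped,
then $(u,\Phi u)\ge c\sum_a\|\Delta_au\|^2$ for all its fluctuations, so $\chi$
is bounded independently of $\ell$. In general, the largest eigenvalue of a
covariance matrix is at most its trace. Thus $\chi\le c\,\sigma^2\ell^d$, where
$\sigma^2$ is the largest variance of a bond vector in the block. Bounded bond
fluctuations alone therefore give $\hat A\to A$ in two and three dimensions.

The order can be raised at will. Replace the list of variables (\ref{E}) by
\[
E_{p,\nu}=\ell^{|\nu|-2}(w,\nabla^\nu u_p),\qquad|\nu|=2,4,\dots,2n,
\]
where $\nu$ is a multi-index. Replace the right side of Eq.~(\ref{main}) by
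$-\delta_{ip}\ell^{|\nu|-2}(w,\nabla^\nu w)$, and read $\hat A$ from the
coefficients with $|\nu|=2$. The proofs of Eqs.~(\ref{equi}), (\ref{phi}) and
(\ref{low}) are unchanged. The map $\q\mapsto{\bf s}$ is odd and analytically
invertible near zero, so there $\tilde\Phi$ is an even analytic function of
${\bf s}$ with quadratic part $K({\bf s})$. Use its Taylor polynomial of degree
$2n$ in place of $K({\bf s})$ to define $r_i$. The symbol of $T$ becomes
$O(q^{2n+2})$, so $\Var r_i\le c_n\chi\ell^{-4n-2}$, and for $\ell\ge\ell_0(n)$
\begin{equation}\label{high}
|\hat A-A|\le c_n\,\chi^{1/2}\ell^{-2n}.
\end{equation}

\subsection{Anharmonic and hard-core crystals}

We now drop all assumptions on the interactions and suppose only that the state
is elastic in the sense of Eq.~(\ref{el}). The crystal is infinite, or fills a
periodic box of any size and shape that holds the block. Forces need not exist,
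so we work with $G$ directly. Parseval's identity gives
\[
\Gamma_{kjl,pmn}=\int_\q|\tilde w|^2s_js_ls_ms_nG_{kp},\qquad
J_{mn}=\int_\q|\tilde w|^2s_ms_n .
\]
The missing mode $\q=0$ plays no part, because ${\bf s}(0)=0$. Consequently
\begin{equation}\label{defect}
A_{ik,jl}\Gamma_{kjl,pmn}-\delta_{ip}J_{mn}
=\int_\q|\tilde w|^2s_ms_n\,[K({\bf s})G(\q)-1]_{ip}.
\end{equation}
Since $|K({\bf s})-K(\q)|\le cq^4$ and $|G|\le c/q^2$, the bracket is at most
$cq^\alpha$. By Eq.~(\ref{mom}) the right side is at most $c\ell^{-2-\alpha}$.
The cancellation takes place at each $\q$ separately, which is why the ratio
$\ell/L$ does not appear.

It remains to bound $\Gamma$ from below. By Eq.~(\ref{phi}),
$\int_\q q^2|\tilde\varphi|^2\le c\ell^{-2}\int_\q|\tilde\varphi|^2$. Chebyshev's
inequality gives a constant $\Lambda$ such that at least half of
$\int_\q|\tilde\varphi|^2=\|\varphi\|^2$ comes from $q\le\Lambda/\ell$. For
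large $\ell$, Eq.~(\ref{el}) gives $G\ge(2\kappa_+q^2)^{-1}$ in that region.
Elsewhere $G\ge0$. Thus
\begin{equation}\label{low2}
t\cdot\Gamma t=\int_\q\tilde\varphi^\dagger G\tilde\varphi
\ge\frac{\ell^2\|\varphi\|^2}{4\kappa_+\Lambda^2}\ge c\,|t|^2\ell^{-2}.
\end{equation}
The left side of Eq.~(\ref{defect}) is $(A-\hat A)\Gamma$. We conclude that
\emph{in every elastic state, for $\ell\ge\ell_0$,}
\begin{equation}\label{anh}
|\hat A-A|\le c\,\ell^{-\alpha},
\end{equation}
\emph{where $c$ and $\ell_0$ depend only on the lattice, $w_0$, $\kappa_\pm$,
$\xi$ and $\alpha$.} The block may fill nearly all of the box or a vanishing
fraction of it.

\subsection{Sampling error and the best possible accuracy}

Suppose we have $M$ independent snapshots of the relative displacements in a
region of $L\times\dots\times L$ cells, with $L$ large. The region is either a
whole periodic box or a field of view in an infinite crystal. Let $v$ list the
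components of all the $\Delta_a{\bf u}(\R)$. To control the sampling error we
assume
\begin{equation}\label{four}
\Var(v^TQv)\le\kappa_4\tr Q^2
\end{equation}
for all symmetric $Q$ with finitely many nonzero entries. A Gaussian elastic
state satisfies this, with $\kappa_4$ twice the squared operator norm of the
covariance of $v$. So does a periodic crystal whose energy is uniformly convex
in $v$, by the Brascamp-Lieb inequality \cite{BL}.

Let ${\cal C}$ be the class of states obeying Eqs.~(\ref{K}), (\ref{el}) and
(\ref{four}) with given $\alpha,\kappa_\pm,\xi,\kappa_4$. We take the last three
loose enough that some harmonic crystal $(K_0,G_0)$ obeys the inequalities with
strictly better constants. The \emph{risk} of an estimate $A'$ is the supremum
over ${\cal C}$ of $\langle\min\{1,|A'-A|^2\}\rangle$. Put
\begin{equation}\label{star}
\ell_*=\min\{L,\,(ML^d)^{1/(2\alpha+d)}\}.
\end{equation}

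{\em Upper bound.} Place $m\ge c(L/\ell)^d$ disjoint translates of the block in
the region. Let $\Gamma_M$ be the average of $E\otimes E$ over blocks and
snapshots. It is unbiased, because $\langle E\rangle=0$. For one snapshot each
entry is a form $v^TQv$, where $Q$ consists of $m$ disjoint diagonal blocks of
Frobenius norm at most $c\ell^{-2}/m$. Equation (\ref{four}) gives
$\langle|\Gamma_M-\Gamma|^2\rangle\le c\ell^{-4}/(mM)$.

Let $\hat A_M$ solve Eq.~(\ref{main}) with $\Gamma_M$ in place of $\Gamma$, and
let it be zero if $\Gamma_M$ is singular. Then
\[
\min\{1,|\hat A_M-\hat A|\}\le c\,\ell^2|\Gamma_M-\Gamma| .
\]
If $|\Gamma_M-\Gamma|$ is below half the least eigenvalue of $\Gamma$, this
follows from $\Gamma_M^{-1}-\Gamma^{-1}=\Gamma_M^{-1}(\Gamma-\Gamma_M)\Gamma^{-1}$,
Eq.~(\ref{low2}) and $|J|\le c\ell^{-2}$. Otherwise the right side exceeds one
for a suitable $c$. With Eq.~(\ref{anh}), the risk is at most
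$c[\ell^{-2\alpha}+\ell^d/(ML^d)]$. Taking $\ell$ to be a fixed fraction of
$\ell_*$ makes this at most $c\,\ell_*^{-2\alpha}$.

{\em Lower bound.} We use the two-point method \cite{Tsy}, which has been
applied in a similar way to spectra of time series near zero frequency
\cite{GRS}. Let $\varepsilon=\eta\ell_*^{-\alpha}$, with $\eta$ a small
constant. We shall construct a Gaussian state with $G_1=G_0+\delta G$, where
\begin{equation}\label{dG}
q^2|\delta G|\le c\varepsilon,\qquad
q^2|\delta G-\varepsilon K_0^{-1}|\le c\varepsilon(\ell_*q)^\alpha .
\end{equation}
Put $K_1=K_0/(1+\varepsilon)$. Then
\[
(1+\varepsilon)(K_1G_1-1)=K_0G_0-1+K_0(\delta G-\varepsilon K_0^{-1}),
\]
and the last term is at most $c\eta q^\alpha$. The first bound in
Eq.~(\ref{dG}) keeps $G_1$ positive and changes the constant in
Eq.~(\ref{four}) by $O(\varepsilon)$. For small $\eta$ the new state therefore
lies in ${\cal C}$, and $|A_1-A_0|\ge c\varepsilon$.

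It suffices to make the relative entropy of the two laws of the data at most
$1/2$. Pinsker's inequality then bounds their total variation distance by $1/2$.
In one of the two states, any estimate must err by at least $|A_1-A_0|/2$ with
probability at least $1/4$. There are two cases.

(i) Suppose $\ell_*<L$. Take $\delta G=\varepsilon K_0^{-1}$ for $q\le1/\ell_*$
and $\delta G=0$ otherwise. This satisfies Eq.~(\ref{dG}). A snapshot consists
of the numbers $(f,u)$, where $f$ is a zero-sum field on the region. Choose a
basis $f_n$ of these fields that is orthonormal for the covariance $G_0$ and
diagonalizes $\delta G$. The eigenvalues satisfy $0\le\lambda_n\le c\varepsilon$.
The relative entropy per snapshot is
\begin{equation}\label{KL}
\tfrac12\sum_n[\lambda_n-\ln(1+\lambda_n)]\le c\varepsilon\sum_n\lambda_n
\le c\varepsilon^2\int_{q\le1/\ell_*}q^{-2}\sum_n|\tilde f_n(\q)|^2 .
\end{equation}
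Each Cartesian component of $\tilde f_n(\q)$ equals $(f_n,h)$ for a field $h$
pointing along that axis. In the periodic box its amplitude is
$e^{-i\q\cdot\R}$. For a field of view containing the origin, take the amplitude
$\zeta(\R/L)(e^{-i\q\cdot\R}-1)$, where $\zeta$ is smooth, has compact support,
and $\zeta(\R/L)=1$ on the region. In both cases
$\sum_a\|\Delta_ah\|^2\le cq^2L^d$. Bessel's inequality gives
\[
\sum_n|(f_n,h)|^2\le\int_{\q'}\tilde h^\dagger G_0^{-1}\tilde h\le c\,q^2L^d .
\]
By Eq.~(\ref{KL}), the relative entropy of all $M$ snapshots is at most
$cM\varepsilon^2(L/\ell_*)^d=c\eta^2$. This is below $1/2$ for small $\eta$.

(ii) Suppose $\ell_*=L$. We make the two laws identical. In the periodic box
$\delta G=0$ satisfies Eq.~(\ref{dG}), since every allowed $q$ is at least
$c/L$. For the field of view, let ${\cal G}({\bf r})$ be the continuum Green
function, with Fourier transform $K_0^{-1}$. It is locally integrable and smooth
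away from the origin, and its derivatives of order $n\ge1$ are $O(r^{2-d-n})$.
Take $\zeta$ even and equal to one on a ball containing all $(\R-\R')/L$ with
$\R,\R'$ in view. Let $\Psi(\p)$, for $\p\ne0$, be the Fourier transform of
$(1-\zeta){\cal G}$.

Since $\zeta{\cal G}$ is integrable, $\Psi-K_0^{-1}$ is bounded. Since all
derivatives of $(1-\zeta){\cal G}$ of order at least three are integrable,
$\Psi$ decays faster than any power of $p$. Hence
\[
p^2|\Psi|\le c,\qquad p^2|\Psi-K_0^{-1}|\le c\min\{1,p^2\}\le cp^\alpha .
\]
Define, by a sum over reciprocal lattice vectors ${\bf Q}$,
\[
\delta G(\q)=\varepsilon L^2\sum_{\bf Q}\Psi\bigl(L(\q+{\bf Q})\bigr).
\]
The terms ${\bf Q}\ne0$ contribute at most $c\varepsilon$ in total, so
Eq.~(\ref{dG}) holds. For zero-sum $f,f'$ in the field of view, unfolding the
sum over ${\bf Q}$ gives
\[
\int_\q\tilde f^\dagger\delta G\tilde f'
=\varepsilon L^{2-d}\sum_{\R,\R'}f(\R)\cdot
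[(1-\zeta){\cal G}]\Bigl(\frac{\R-\R'}{L}\Bigr)f'(\R')=0 .
\]
For $d=2$ the regularization of $K_0^{-1}$ at $\q=0$ is immaterial, because
$\tilde f$ and $\tilde f'$ both vanish there. The two Gaussian crystals thus
have exactly the same statistics in the field of view, although their elastic
constants differ by an amount of order $L^{-\alpha}$.

We have shown that \emph{the block formula has risk at most
$c\,\ell_*^{-2\alpha}$, while every estimate based on the same data has risk at
least $c'\ell_*^{-2\alpha}$.} The best attainable error is therefore of order
\begin{equation}\label{rate}
\max\bigl\{L^{-\alpha},\,(ML^d)^{-\alpha/(2\alpha+d)}\bigr\},
\end{equation}
and Eq.~(\ref{main}) attains it. In particular, a field of view is as
informative as a periodic box of the same size, up to a constant factor. The
faster convergence in Eq.~(\ref{high}) rests on the additional knowledge that
the forces are harmonic and of finite range.

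\subsection{The triangular solid}

For the disk solids of Ref.~\cite{SNRB} only two vectors are needed,
\[
X_i=E_{k,ki},\qquad Y_i=E_{i,kk}-E_{k,ki}.
\]
They are the block averages of the gradient of the dilatation and of the rotated
gradient of the curl. Here $A_{ik,jl}E_{k,jl}=(B+\mu)X_i+\mu Y_i$. Contract
Eq.~(\ref{main}) with $\delta_{pm}\delta_{in}$ and with
$\delta_{ip}\delta_{mn}-\delta_{pm}\delta_{in}$. With mean values subtracted
from ${\bf X}$ and ${\bf Y}$, and units restored, this gives
\begin{equation}\label{two}
\begin{aligned}
(B+\mu)\langle{\bf X}\cdot{\bf X}\rangle+\mu\langle{\bf X}\cdot{\bf Y}\rangle
&=\rho k_BT\,\tr J,\\
(B+\mu)\langle{\bf X}\cdot{\bf Y}\rangle+\mu\langle{\bf Y}\cdot{\bf Y}\rangle
&=\rho k_BT\,\tr J .
\end{aligned}
\end{equation}
The $2\times2$ matrix on the left inherits the lower bound $c\ell^{-2}$ from
$\Gamma$. The proofs of Eqs.~(\ref{harm}) and (\ref{anh}) therefore apply to its
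solution as well.

Equation (\ref{two}) shows how the surroundings drop out. Adding an independent
force-free deformation, for which $(B+\mu){\bf X}+\mu{\bf Y}=0$, changes all
three covariances but neither left side. In a translation invariant state
$\langle{\bf X}\cdot{\bf Y}\rangle=0$ identically, because the symbols
${\bf s}{\bf s}^T$ and $s^2-{\bf s}{\bf s}^T$ have zero product. Then $B+\mu$ and
$\mu$ are each given by one variance. The quantities $x$ and $g$ of
Eq.~(\ref{tri}) have disappeared.

\section{Conclusion}

Averaging the strain gradient turns block analysis into one linear equation for
all the elastic constants. That equation contains no reference to the box or the
surroundings, and its accuracy has the best possible order in the class
considered. We end with some comments.

\noindent{\em The reference lattice:} The weights $\nabla_j\nabla_lw$ annihilate
affine functions of $\R$. Particle positions can therefore replace displacements
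in Eq.~(\ref{E}), and drift or an added uniform strain needs no correction. Each
particle must still be assigned to a lattice site.

\noindent{\em The pressure:} The acoustic tensor gives the stress-strain
coefficients directly. The pressure is needed only to convert these to second
derivatives of the free energy with respect to the Lagrangian strain \cite{Wal}.

\noindent{\em Errors in the positions:} Independent, identically distributed
localization errors add a constant matrix to $G$. This preserves Eq.~(\ref{el})
with a larger $\xi$, so Eq.~(\ref{anh}) still holds.

\noindent{\em What is assumed:} For anharmonic crystals Eq.~(\ref{el}) is a
hypothesis. It is a quantitative form of the long-wave behavior on which the
Fourier methods also rest. A Gaussian scaling limit has been proved for a class
of nonconvex lattice models at low temperature \cite{ABKM}, but we have not
derived Eq.~(\ref{el}) or Eq.~(\ref{four}) for hard disks. Our bounds do not
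cover a block that is both anharmonic and in arbitrary surroundings, or defects
inside the block. We report no simulations, and the size of the constants for
particular profiles $w_0$ remains to be determined.

\end{document}
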